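# Gelfand–Tsetlin bases for elliptic quantum groups of all types: a complete criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which irreducible level-zero highest weight modules of an elliptic quantum group have a Gelfand–Tsetlin basis. The Lie type is arbitrary and the modules may be infinite-dimensional. We construct the basis whenever it exists and give all matrix elements. The same proof applies to Yangians and quantum loop algebras. In particular, tame irreducible highest weight modules are thin in every type, as Brito and Mukhin expected.

## 1. Introduction

A module has a *Gelfand–Tsetlin basis*, or is *tame*, if its Cartan currents are simultaneously diagonalizable. It is *thin* if their joint generalized eigenspaces are one-dimensional.

**Known results.**

- Konno and Motegi [KM] classify the finite-dimensional irreducible level-zero $U_{q,p}(\widehat{\mathfrak{gl}}_N)$-modules by Drinfeld theta functions. Their Theorem 5.2 gives Gelfand–Tsetlin bases for non-resonant tensor products of evaluation modules.
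- Gautam and Toledano Laredo [GTL] classify finite-dimensional elliptic irreducibles in all types. Zhang [Z] computes the $q$-characters of elliptic evaluation modules.
- For Yangians and quantum loop algebras, the finite-dimensional tame irreducibles are classified in type $A$ by Nazarov and Tarasov [NT] and in type $B$ by Brito and Mukhin [BM]. The latter expect tame and thin to be equivalent in general.
- Freitas and Mukhin [FrM] classify the locally finite thin irreducibles of quantum toroidal $\mathfrak{gl}_n$. Without local finiteness they give a construction and a conjecture.

I know of no earlier classification of tame modules in types $C,D,E,F,G$, or for elliptic quantum groups, or for arbitrary highest weights.

**New results.**

1. Theorem 1 gives a necessary and sufficient condition for tameness, for every simple $\mathfrak g$ and every irreducible highest weight module with finite-dimensional weight spaces. The condition is a finite test on the zeros and poles of the highest weight. The theorem also proves that tame implies thin, and gives the basis and the full action.
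2. Theorem 2 reduces the test in types $A,D,E$ to a one-line recursion.
3. Theorem 3 lists all finite-dimensional tame irreducibles in types $A,D,E$.
4. Corollary 4 replaces the hypothesis of [KM, Theorem 5.2] by the exact condition.

Throughout, $q$ has infinite order (modulo $p^{\mathbb Z}$ in the elliptic case).

**Sources of ideas.** Localizing the currents follows Young [Y]. Lowering at poles is the idea of the Frenkel–Mukhin algorithm [FM], and double poles appear as the obstruction in [BM, FrM]. The particle picture is inspired by [FRZ, KTWWY], and condition (A2) by the homogeneous representations of Kleshchev and Ram [KR]. The sweep extends the knitting algorithm [G].

## 2. The modules

Let $\mathfrak g$ be simple, with nodes $I$, symmetrizers $d_i\in\{1,2,3\}$ and $b_{ij}=d_ia_{ij}$. Thus $b_{ii}=2d_i$, and $b_{ij}=-\max(d_i,d_j)$ for adjacent nodes. Put $\Theta_p(w)=(w;p)_\infty(p/w;p)_\infty(p;p)_\infty$. In the rational, trigonometric and elliptic cases respectively, let
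$$\theta(u)=u,\qquad q^{u/2}-q^{-u/2},\qquad q^{u/2}\Theta_p(q^{-u}).$$
This function is odd. Its zeros are simple and form a group $\Gamma$ with $\Gamma\cap\mathbb Z=0$. Fix representatives $S\subset\mathbb C$ of $\mathbb C/\Gamma$ with $S+1=S$. Set
$$\phi_{ij}(u)=\frac{\theta(u+b_{ij})}{\theta(u-b_{ij})},\qquad\text{so that}\qquad \phi_{ij}(-u)=\phi_{ij}(u)^{-1},\quad \phi_{ii}(0)=-1.$$

A *gate* is a pair $g=(i,x)\in I\times S$. A *highest weight* is a tuple $\psi=(\psi_i)$, where each $\psi_i$ is a nonzero constant times a finite product of factors $\theta(u-x)^{\pm1}$ with $x\in S$. For a finitely supported function $m$ from gates to $\mathbb N=\{0,1,\dots\}$, put
$$\psi_i^m(u)=\psi_i(u)\prod_{(j,x)}\phi_{ij}(u-x)^{m(j,x)}.$$
The zeros and poles of $\psi^m$ determine $m$. Indeed, the matrix $(X^{b_{ij}}-X^{-b_{ij}})$ is nonsingular, since after division by $X-X^{-1}$ it tends to $(b_{ij})$ as $X\to1$.

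**Definition.** A *current module* of highest weight $\psi$ is a space $V=\bigoplus_mV_m$, with $\dim V_m<\infty$ and $V_0=\mathbb C\zeta$, carrying the following operators.

- Commuting operators $\Psi_i(u)$ that preserve each $V_m$, are meromorphic in $u$, and satisfy $\Psi_i(u)\zeta=\psi_i(u)\zeta$.
- For each gate $g=(i,x)$, operators $e_g[h]:V_m\to V_{m-g}$ and $f_g[h]:V_m\to V_{m+g}$. They are linear in a holomorphic germ $h$ at $x$, and on each $V_m$ they depend only on a finite jet of $h$.

We require, for generic $u$,
$$\Psi_j(u)f_g[h]=f_g\big[h\,\phi_{ij}(u-\cdot)\big]\Psi_j(u),\tag{1}$$
$$\big[e_g[h],f_{g'}[h']\big]=\delta_{gg'}\operatorname{Res}_{v=x}h(v)h'(v)\Psi_i(v).\tag{2}$$
We call $V$ *simple* if it is spanned by products of $f$'s applied to $\zeta$, and every nonzero homogeneous vector is sent to a nonzero multiple of $\zeta$ by some product of $e$'s.

By (1), $\Psi_j(u)-\psi_j^m(u)$ raises the total order of vanishing of the germs in a product of $f$'s of degree $m$ applied to $\zeta$. So in a simple module, $V_m$ is the generalized eigenspace with eigenvalue $\psi^m$.

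**Yangians and quantum loop algebras.** An irreducible highest weight module with finite-dimensional weight spaces over a (possibly shifted) Yangian, or over $U_q(L\mathfrak g)$, is a simple current module. This is standard (compare [Y]), and we recall why.

Take $\hbar=-2$ for the Yangian, and the spectral variable $w=q^{-u}$ for $U_q(L\mathfrak g)$. Commutators with suitable Cartan elements shift the mode $k$ of $x^\pm_{i,k}$. Hence on each weight space the map $w^k\mapsto x_{i,k}^\pm$ (or $u^k\mapsto x^\pm_{i,k}$) kills a nonzero ideal. The Chinese remainder theorem splits this map into local pieces $e_g,f_g$. After rescaling $x_i^+$ by a constant, Drinfeld's relations give (1) and (2). Irreducibility gives simplicity.

**Elliptic quantum groups.** Level-zero modules of $U_{q,p}(\widehat{\mathfrak g})$ are obtained by dressing those of $U_q(L\mathfrak g)$; see [JKOS] and [KM, Theorem 2.2]. Let $S$ be the elliptic set of representatives. Take an irreducible $U_q(L\mathfrak g)$-module as above whose highest weight has its zeros and poles in $q^{-S}$. By induction on the degree, (1), (2) and simplicity show that gates outside $I\times S$ act by zero, and that $(\Psi_i^{\rm tr})^{\pm1}$ has poles only in $q^{-S}$. With $K_i=\Psi_i^{\rm tr}(w=\infty)$, put
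$$G_i^\pm(w)=\prod_{k\ge1}K_i^{\pm1}\Psi_i^{\rm tr}(p^{\pm k}w),\qquad e_i=G_i^+e_i^{\rm tr},\quad f_i=f_i^{\rm tr}G_i^-,\quad \Psi_i=G_i^+\Psi_i^{\rm tr}G_i^-.$$
The $G_i^\pm$ are holomorphic and invertible at all gates. So these products are defined by Taylor expansion, and simplicity is preserved.

Moving $G_j^\pm(u)$ past $f_i^{\rm tr}(v)$ produces a factor $\gamma^\pm(u-v)$, and moving it past $e_i^{\rm tr}(v)$ produces the inverse factor. Here
$$\gamma^+(u)=\prod_{k\ge1}\frac{1-p^kq^{-u-b_{ij}}}{1-p^kq^{-u+b_{ij}}},\qquad\gamma^-(u)=\gamma^+(-u)^{-1}.$$
The identity $\gamma^+\phi^{\rm tr}_{ij}\gamma^-=\phi_{ij}$ gives (1). The identity $\gamma^+(u)\gamma^-(-u)=1$ gives $[e_i,f_j]=G_i^+[e_i^{\rm tr},f_j^{\rm tr}]G_j^-$, and hence (2).

These are the irreducible elliptic modules meant in this paper. The dynamical variables enter only through extension of scalars and shift operators fixing $V$, so we suppress them. By the main results of [GTL], every finite-dimensional irreducible whose Cartan currents are independent of the dynamical variables arises, up to isomorphism, with these $\Psi_i$.

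For $\mathfrak{gl}_N$, the Gelfand–Tsetlin subalgebra of [KM] is generated by commuting currents $k_l^+$, and $\Psi_j$ is a shift of $k_j^+(k_{j+1}^+)^{-1}$. If the $k_l^+$ are diagonalizable, then $V$ is tame. If $V$ is thin, then they are diagonalizable. So by Theorem 1 the two notions of Gelfand–Tsetlin basis agree.

## 3. The main theorem

Positions are compared by their real parts.

**Tracks.** A *track* in row $i$ is a set of gates $t=\{i\}\times(x+2d_i\mathbb Z)$. Its *sites* are the midpoints between consecutive gates. The *cell* of the gate $(i,x)$ is the interval $(x-d_i,x+d_i)$.

Tracks in rows $i,j$ are *adjacent* if $b_{ij}<0$ and their sites differ by odd multiples of $\min(d_i,d_j)$. In an adjacent row $j$, a track of row $i$ has one neighbour if $d_j\le d_i$, and $d_j$ neighbours otherwise. So each component of the adjacency graph is either the Dynkin diagram, or its short part with several copies of its long part attached. In particular, **this graph is a forest**.

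**Diagrams.** A *diagram* consists of *walls*, placed at gates, and *particles*. A particle $P$ has a track $t_P$ and a starting site $y_P$. Repetitions are allowed, but each right half-plane contains only finitely many walls and particles.

The following three notions are defined together, recursively from right to left.

- A track $t$ *sees* $Q$ if $t$ is adjacent to $t_Q$ and has a site in $(y_Q,\bar y_Q)$.
- $P\prec Q$ means that $y_P<y_Q$ and $t_P$ sees $Q$.
- The *reach* $\bar y_P\le\infty$ is the supremum of the sites $y\ge y_P$ of $t_P$ such that $t_P$ has no wall in $(y_P,y)$ and $y<\bar y_Q$ for all $Q\succ P$.

A *state* $\sigma$ assigns to each particle a site $\sigma_P\ge y_P$ of $t_P$, subject to three rules:

- only finitely many particles have moved;
- no particle has passed a wall on its track;
- $\sigma_P<\sigma_Q$ whenever $P\prec Q$.

The *initial state* is $y=(y_P)$. Write $\sigma\pm P$ for the result of moving $P$ one site to the right or left. Let $m(\sigma)(g)$ be the number of particles on the track of $g$ that have crossed $g$, and put $\psi^\sigma=\psi^{m(\sigma)}$.

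**Admissibility.** An *obstacle* for a track $t$ is a wall on $t$ or a particle seen by $t$. Consider an obstacle for $t_P$ that starts to the left of $P$. It is a *jumper* over $P$ if it is a particle $R$ with $R\not\prec P$ and $\bar y_R>y_P$. Otherwise it is a *guard* of $P$.

A diagram is *admissible* if every particle $P$, in row $i$ say, satisfies:

- **(A1)** $P$ has a guard starting in $(y_P-2d_i,y_P)$.
- **(A2)** If $P'\ne P$ is on the same track and $y_{P'}\le y_P$, then $P$ has at least two guards starting in $(y_{P'},y_P)$.

**The sweep.** Let $\delta(i,x)$ be the order of the pole of $\psi_i$ at $x$, negative at a zero. Start with the empty diagram far to the right. Visit the gates $g=(i,x)$ in decreasing order of $x-d_i$; only finitely many cosets of $\mathbb Z$ matter. With $t$ the track of $g$, compute
$$\nu=\delta(g)-\#\{P\text{ on }t:\ y_P=x+d_i\}+\#\{Q\text{ seen by }t:\ |y_Q-x|<d_i\}.$$
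If $\nu>0$, put $\nu$ particles on $t$ at $x-d_i$. If $\nu<0$, put $-\nu$ walls at $g$. Each step, including the computation of reaches, uses only data already constructed. Call the result $\mathcal D(\psi)$.

Enumerate the particles of a diagram as $P_1,P_2,\dots$ with weakly decreasing starting positions.

**Theorem 1.** *For a simple current module $V$ of highest weight $\psi$, the following are equivalent.*

- *(a) $V$ is tame.*
- *(b) $V$ is thin.*
- *(c) Whenever $V_m\neq0$, all poles of $\psi^m$ are simple.*
- *(d) $\mathcal D(\psi)$ is admissible.*

*In this case $\mathcal D(\psi)$ is finite, and $V$ has a basis $\xi_\sigma$ indexed by its states, with $\Psi_i(u)\xi_\sigma=\psi_i^\sigma(u)\xi_\sigma$. If $\sigma$ and $\sigma+P$ are states and the step crosses $g=(i,x)$, then*
$$f_g[h]\,\xi_\sigma=h(x)\,\kappa_P(\sigma)\,\xi_{\sigma+P},\qquad e_g[h]\,\xi_{\sigma+P}=h(x)\,\frac{\operatorname{Res}_{u=x}\psi_i^\sigma(u)}{\kappa_P(\sigma)}\,\xi_\sigma,\tag{3}$$
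*where*
$$\kappa_P(\sigma)=\prod_{R\text{ later than }P}\ \ \prod_{(j,x')\in t_R,\ y_R<x'<\sigma_R}\phi_{ij}(x-x').$$
*All other matrix elements vanish.*

The test in (d) terminates: either a violation appears after finitely many steps, or the sweep stops producing particles.

**Example.** Take type $C_3$ with $d=(1,1,2)$, and $\psi=(1,\theta(u-2)/\theta(u),1)$. The walls are at $(2,2)$, $(1,-3)$, $(2,-8)$. The particles, written as (row; start, reach), are
$$(2;-1,1),\ (1;-2,0),\ (3;-4,0),\ (2;-5,-1),\ (1;-6,-4),\ (3;-6,-2),\ (2;-7,-5).$$
This diagram is admissible. It has 14 states, the dimension of the second fundamental module.

## 4. Lemmas on modules

Clearly (b) implies (a).

**Proof that (a) implies (c).** If $V$ is tame, then $\Psi_i(u)$ is the scalar $\psi_i^m(u)$ on $V_m$. For $g=(i,x)$, relation (1) then gives
$$f_g\big[h\cdot(\phi_{ii}(u-\cdot)-\phi_{ii}(u-x))\big]=0.$$
For generic $u$, the second factor vanishes to order exactly one at $x$. Hence $f_g[h]=0$ whenever $h(x)=0$. By (2), $\operatorname{Res}_x h\psi_i^m=0$ for all such $h$ when $V_m\ne0$. So the pole is at most simple. ∎

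**Lemma A.** *Let $V$ be simple and $g=(i,x)$. If $V_m\ne0$, $m(g)=0$ and $\psi_i^m$ has a pole at $x$, then $V_{m+g}\neq0$.*

*Proof.* Otherwise both $e_g$ and $f_g$ vanish on $V_m$. By (2), $\Psi_i$ is then holomorphic at $x$ on $V_m$. So is its trace $(\dim V_m)\psi_i^m$, a contradiction. ∎

**Lemma B.** *Let $V,V'$ be simple, with highest weights $\psi,\psi'$.*

1. *Suppose $V'_m\ne0$, and $\pi_i=\psi_i'/\psi_i$ has no pole at $x$ for each $(i,x)\in\operatorname{supp}m$. Then $V_m\neq0$.*
2. *If $\psi=\psi'$, then $V\cong V'$.*

*Proof.* For part 1, use only the gates in $\operatorname{supp}m$. On $V$, replace $\Psi_i$ by $\pi_i\Psi_i$ and $f_g[h]$ by $f_g[\pi_ih]$. Relations (1) and (2) persist, and the highest weights now agree.

Let $E,F$ denote products of $e$'s and of $f$'s. In $V\oplus V'$, the span of the vectors $F(\zeta,\zeta')$ is stable under $\Psi$ by (1), and hence under the $e$'s by (2). Its degree-zero part is $\mathbb C(\zeta,\zeta')$. So for $E,F$ of degree $m$, we have $EF\zeta=c\zeta$ and $EF\zeta'=c\zeta'$ with the same $c$. Some such $c$ is nonzero because $V'$ is simple. This proves part 1.

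If $\psi=\psi'$, the equality of these scalars and simplicity show that $F\zeta\mapsto F\zeta'$ is a well-defined isomorphism. ∎

We write $L(\psi)$ for the simple module of highest weight $\psi$.

## 5. Lemmas on diagrams

For a state $\sigma$ and a gate $g$ on a track $t$, define
$$\delta_\sigma(g)=\#\{\text{particles of }t\text{ at the ends of the cell of }g\}-\#\{\text{obstacles for }t\text{ in that cell}\}.\tag{4}$$
By construction, $\delta_y=\delta$ for $\mathcal D(\psi)$.

**Lemma C.** *The following hold in any diagram.*

1. *In every state, $\sigma_P\le\bar y_P$ and each guard of $P$ lies to the left of $P$. States are closed under coordinatewise maximum and minimum.*
2. *For each site $s\in[y_P,\bar y_P]$ of $t_P$, there is a state with $\sigma_P=s$ in which only $P$ and ends of chains $P\prec Q\prec\cdots$ have moved.*
3. *For a state $\sigma$, the configuration $\sigma+P$ is a state if and only if the cell to the right of $\sigma_P$ contains no obstacle for $t_P$.*
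4. *If $\delta_y$ gives the pole orders of $\psi$, then $\delta_\sigma$ gives those of $\psi^\sigma$.*

*Proof.* (1) The inequality follows by induction from the right. The rest follows from the definitions.

(2) Use induction from the right. For each $Q\succ P$ we have $s<\bar y_Q$, so there is such a state with $Q$ beyond $s$. Take the maximum of these states, and then move $P$ to $s$.

(3) If the cell has no obstacle, the step breaks no rule. A wall forbids the step. Suppose the cell contains a particle $Q$ seen by $t_P$, and $\sigma+P$ is a state. The step passes the site $\sigma_Q$ of $t_Q$, so $t_Q$ sees $P$. Hence $P\prec Q$ or $Q\prec P$, and their order cannot change. This is a contradiction.

(4) Let $Q$ cross $(j,x')$. This multiplies $\psi_i^\sigma$ by $\phi_{ij}(u-x')$. On $t_Q$ it adds a pole at $x'+2d_j$ and a zero at $x'-2d_j$, in agreement with (4).

Now let $b_{ij}<0$ and $b=|b_{ij}|$. In row $i$ the factor has a pole at $x'-b$ and a zero at $x'+b$.

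- If $d_i\le d_j$, these are the old and new positions of $Q$. They are gates of the unique adjacent track in row $i$.
- If $d_i>d_j$, the step passes exactly one site of the adjacent tracks in row $i$, namely $x'$. The points $x'\mp b$ are the gates on either side of that site.

So the factor affects a track $t\neq t_Q$ exactly when $t$ is adjacent to $t_Q$ and the step passes a site of $t$. In that case $t$ sees $Q$, the pole is in the cell that $Q$ leaves, and the zero is in the cell that it enters. This agrees with (4). ∎

**Lemma D.** *In an admissible diagram, the particles of a track occupy distinct sites and keep their order. Moreover $\delta_\sigma(g)\le1$. Equality holds exactly when some particle can cross $g$, forwards or backwards, to give a state. That move is then unique.*

*Proof.* Let $P',P$ be as in (A2). The two guards stay to the left of $P$. They also stay to the right of $P'$, since each is a wall or a particle $R\succ P'$. This proves the first claim.

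If neither end of the cell of $g$ is occupied, then $\delta_\sigma(g)\le0$ and there is no move. If both ends are occupied, the cell contains two guards, and the same conclusion holds.

Suppose exactly one end is occupied, by $P$. Then $\delta_\sigma(g)\le1$, with equality exactly when the cell has no obstacle. If $P$ is at the left end, apply Lemma C(3).

Let $P$ be at the right end. If $\sigma-P$ is a state, Lemma C(3) applied to it shows that the cell has no obstacle. Conversely, suppose it has none. Then $\sigma_P>y_P$, since otherwise the guard from (A1) would still be in the cell. So $\sigma-P$ can fail to be a state only if some $R\prec P$ lies in the cell. But then $R$ has passed the site $y_P$, so $t_P$ sees $R$ and $R$ is an obstacle. This is a contradiction. ∎

## 6. Construction: (d) implies (b)

**Proposition E.** *Let an admissible diagram be given, and let $\psi$ be a highest weight with pole orders $\delta_y$. Then (3) defines a thin simple current module of highest weight $\psi$, with $\xi_\sigma$ in degree $m(\sigma)$.*

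*Proof.* The function $m(\sigma)$ determines the number of particles of each track to the right of each gate. Since particles keep their order, it determines $\sigma$.

*Each factor of $\kappa_P(\sigma)$ is finite and nonzero.* Suppose a later particle $R$ has crossed $(j,x')$, with $x-x'=\pm b_{ij}\ne0$.

If $j=i$, then $R$ is behind $P$ on the same track. So $x-x'\ge4d_i$, a contradiction.

If $j\ne i$, the proof of Lemma C(4) shows that the step of $P$ passes a site of the adjacent track $t_R$. Thus $R\prec P$, and $\sigma_R<\sigma_P$. Hence $x-x'>d_i+d_j>|b_{ij}|$, again a contradiction.

*The relations.* Relation (1) is immediate. Consider (2) with $g=g'$ on $\xi_\sigma$, and use Lemmas C(4) and D. If there is no move through $g$, both sides vanish. If there is a forward move, (3) gives the result. If there is a backward move, it follows from (3) and $\phi_{ii}(0)=-1$.

Now let $g=(i,x)\ne g'=(j,x')$. Suppose one of $e_gf_{g'}\xi_\sigma$ and $f_{g'}e_g\xi_\sigma$ is nonzero. Then distinct particles $P,Q$ cross $g,g'$ respectively. Put $\tau=\sigma-P$. By closure under maximum and minimum, all four of $\tau,\tau+P,\tau+Q,\tau+P+Q$ are states. With $\rho_P(\tau)=\operatorname{Res}_x\psi_i^\tau/\kappa_P(\tau)$, we need
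$$\rho_P(\tau+Q)\,\kappa_Q(\tau+P)=\rho_P(\tau)\,\kappa_Q(\tau).$$
The number $\varphi=\phi_{ij}(x-x')$ is finite and nonzero, by the previous step applied to the earlier of $P,Q$. Moving $Q$ multiplies the residue by $\varphi$.

- If $Q$ is later than $P$, then $\kappa_P$ is also multiplied by $\varphi$, and $\kappa_Q$ is unchanged.
- If $Q$ is earlier than $P$, then $\kappa_P$ is unchanged, and $\kappa_Q$ is multiplied by $\varphi^{-1}$.

The identity holds in both cases.

*Simplicity.* To reach $\sigma$, move $P_1$ to its place, then $P_2$, and so on. Every intermediate configuration is a state and every $\kappa$ equals 1. So $\xi_\sigma$ is an ordered product of operators $f_g[1]$ applied to $\zeta=\xi_y$. The reverse steps have nonzero coefficients by Lemma D. ∎

By Lemma B(2), condition (d) implies (b) and the formulas (3).

## 7. Necessity: (c) implies (d)

Assume (c), and let $\mathcal D=\mathcal D(\psi)$.

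Every particle of $\mathcal D$ can move, that is, $\bar y_P>y_P$. Indeed, the sweep puts no wall at the gate just right of $P$. Also, each $Q\succ P$ has a site of $t_P$ in $(y_Q,\bar y_Q)$, so $\bar y_Q$ exceeds the site following $y_P$.

**Truncations.** Call a gate *inner* for $k$ if one of $P_1,\dots,P_k$ starts to its left on its track. Let $\mathcal D_k$ be the finite diagram consisting of:

- the particles $P_1,\dots,P_k$;
- the walls of $\mathcal D$ at inner gates;
- one new wall just left of the leftmost of these particles on each occupied track.

For these particles, reach, visibility and $\prec$ are the same as in $\mathcal D$. The obstacles in inner cells are also the same. Every state of $\mathcal D_k$ is a state of $\mathcal D$, with the other particles unmoved.

By (4), the initial pole orders of $\mathcal D_k$ at inner gates are at most those of $\psi$. Its particles cross only inner gates. So Proposition E and Lemma B(1) give:
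$$\text{if }\mathcal D_k\text{ is admissible, then }V_{m(\sigma)}\ne0\text{ for every state }\sigma\text{ of }\mathcal D_k.\tag{5}$$

**Claim.** *Let $\mathcal D_k$ be admissible, and let $P$ be its leftmost particle on a track $t$ in row $i$. Let $s\le y_P$ be a site of $t$ such that every particle of $\mathcal D$ starting to the right of $s$ belongs to $\mathcal D_k$. Then, in $\mathcal D$:*

- *(i) If $s=y_P-2d_i$, then $P$ has a guard starting in $(s,y_P)$.*
- *(ii) If a particle $P'\notin\mathcal D_k$ of $t$ starts at $s$, then $P$ has at least two guards starting in $(s,y_P)$.*

*Proof.* Use Lemma C(2) to move each $Q\succ P$ beyond $y_P+2d_i$. In the same way, move each jumper over $P$ that starts in $(s,y_P)$ beyond $y_P$. Let $\sigma$ be the maximum of these states. Only particles starting to the right of $s$ have moved, so $V_{m(\sigma)}\ne0$ by (5).

The particle $P$ has not moved. Otherwise there is a chain $R=R_0\prec\dots\prec R_a\prec P$ starting at one of these jumpers. All the $R_b$ start in $(s,y_P)$, so none lies on $t$. Their tracks form a walk that avoids $t$ and has both ends adjacent to $t$. In a forest this forces $t_{R_a}=t_R$. Then $t_R$ sees $P$, so $R\prec P$. This is impossible for a jumper.

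Let $g_+$ be the gate just right of $P$. Since $\sigma+P$ is a state, the cell of $g_+$ has no obstacle. Hence $\delta_\sigma(g_+)\ge1$. If $s=y_P$ in (ii), then $\delta_\sigma(g_+)\ge2$, contradicting (c). So $s<y_P$.

Let $g_1,\dots,g_l$ be the gates of $t$ between $s$ and $y_P$, from left to right. None has been crossed in $\sigma$. The only obstacles now in their cells are guards of $P$ that started in $(s,y_P)$. We show that it is impossible to have
$$\delta_\sigma(g_1)\ge1\quad\text{and}\quad\delta_\sigma(g_a)\ge0\ \text{ for all }a.\tag{6}$$
Adding a gate to $m$ raises the pole order at the next gate of its track by one. So under (6), Lemma A lets us add $g_1,\dots,g_l$ in turn. The resulting eigenvalue has a multiple pole at $g_+$, contradicting (c).

If (i) fails, then $l=1$, the cell has no obstacle, and $P$ is at its right end. This gives (6). So (i) holds.

In (ii), part (i) supplies a guard in the last cell, and it stays there. Suppose it is the only guard starting in $(s,y_P)$. Its contribution to (4) cancels that of $P$, while $P'$ contributes 1 at $g_1$. This gives (6) again. ∎

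**Induction on $k$.** The empty diagram $\mathcal D_0$ is admissible. Suppose $\mathcal D_k$ is admissible. In $\mathcal D_{k+1}$, the particle $P_{k+1}$ satisfies (A1) by the new wall.

If its track already carries particles, let $P$ be the leftmost of them. The only further conditions to check are (A1) for $P$ and (A2) for the pair $P_{k+1},P$. Part (ii) of the Claim gives the second, and then part (i) gives the first. So every $\mathcal D_k$ is admissible.

Hence $\mathcal D$ satisfies (A2), and it satisfies (A1) for each particle that is not leftmost on its track. For a leftmost particle, apply (i) with $k$ large. This proves (d). ∎

**Finiteness.** We use multiplicativity of $q$-characters [FR], in this form. Suppose $\chi$ is a product of fundamental highest weights of $U_q(L\mathfrak g)$. Then $L(\chi)$ is finite-dimensional, and each degree occurring in it is a sum of degrees occurring in the fundamental factors.

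The sweep does not depend on $\theta$ and treats each coset of $\mathbb Z$ separately. So we may take $\theta$ trigonometric. Let $\mathcal D(\psi)$ be admissible and let $m=m(\sigma)$ for a state $\sigma$. Put
$$\chi_i(u)=\prod_{x:\ \delta(i,x)=1}\frac{\theta(u-x-2d_iM)}{\theta(u-x)},$$
with $M$ so large that the numerators do not vanish on $\operatorname{supp}m$. By Lemma B(1), $L(\chi)_m\ne0$.

The fundamental factors of $\chi$ have their poles at the points $x+2d_ia$ with $a\ge0$. Up to translation there are finitely many fundamental modules. So $\operatorname{supp}m$ is bounded on the left, independently of $\sigma$ and $M$. Every particle moves in some state, so there are finitely many particles, and hence finitely many walls. This completes the proof of Theorem 1. ∎

## 8. Types A, D, E

Let $\mathfrak g$ be simply laced. Every particle of $\mathcal D(\psi)$ can move, so it is seen by all adjacent tracks, and there are no jumpers. The number $n(i,y)$ of particles starting at $y$ in row $i$ vanishes far to the right and satisfies
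$$n(i,x-1)=\max\Big(0,\ \delta(i,x)+\sum_{j\sim i}n(j,x)-n(i,x+1)\Big).\tag{7}$$

**Theorem 2.** *$L(\psi)$ is tame if and only if both of the following hold.*

- **(S1)** *$n\le1$ everywhere.*
- **(S2)** *On each track, there is a zero of $\psi$ between any pole of $\psi$ and any particle starting to its right.*

*Proof.* Condition (A2) implies (S1), so we may assume (S1). Summing (4) shows that the number of obstacles between consecutive particles is $2-\sum\delta(g)$, where $g$ runs over the gates between them. So (A2) says that each such sum $\sum\delta(g)$ is at most 0.

Suppose the diagram is admissible. By Lemma D, each pole has a particle just to its left. The inequality then gives a zero before the next particle.

Conversely, assume (S2). The site just right of a pole is empty. By (4), the pole is therefore simple and the site just left of it is occupied. So between consecutive particles there is at most one pole, and a zero follows it. This gives (A2). The gate just left of a particle is not a pole, so (4) gives (A1). ∎

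A finite-dimensional irreducible is given by a multiset of *Drinfeld points* $(i,c)$. Each contributes the factor $\theta(u-c-1)/\theta(u-c+1)$ to $\psi_i$. Put $(i,c)$ and $(j,c')$ in the same *class* if $c-c'\in\operatorname{dist}(i,j)+2\mathbb Z$. Order each class by weakly decreasing $c$. We use Bourbaki's numbering.

**Theorem 3.** *A finite-dimensional irreducible of type $A$, $D$ or $E$ is tame if and only if all its Drinfeld points lie at minuscule nodes, and any two consecutive points $(i,c),(j,c')$ of a class have $\Delta=c-c'$ as in the last column below.*

| Type | $\{i,j\}$ | $T_{ij}$ (used in the proof) | Allowed $\Delta$ |
|---|---|---|---|
| $A_r$ | any | an interval of step 2 starting at $\lvert i-j\rvert$ | $\Delta\ge\lvert i-j\rvert+2$ |
| $D_r$ | $1,1$ | $0,\ 2r-4$ | $\Delta=2$ or $\Delta\ge2r-2$ |
| $D_r$ | $1$, a spin node | $r-2$ | $\Delta\ge r$ |
| $D_r$ | equal spin nodes | $4\mathbb N\cap[0,2r-4]$ | $\Delta\in2+4\mathbb N$ or $\Delta\ge2r-2$ |
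| $D_r$ | distinct spin nodes | $(2+4\mathbb N)\cap[0,2r-4]$ | $\Delta\in4+4\mathbb N$ or $\Delta\ge2r-2$ |
| $E_6$ | $1,1$ or $6,6$ | $0,6$ | $\Delta=2$ or $\Delta\ge8$ |
| $E_6$ | $1,6$ | $4,10$ | $\Delta=6$ or $\Delta\ge12$ |
| $E_7$ | $7,7$ | $0,8,16$ | $\Delta\in\{2,10\}$ or $\Delta\ge18$ |

*In type $E_8$, no finite-dimensional irreducible of dimension greater than one is tame.*

*Proof.* The recursion (7) treats classes separately, so assume there is only one. For $\beta=(i,c)$, put $\beta^-=(i,c-2)$ and
$$\partial\beta=\{(j,c-\operatorname{dist}(i,j)):j\in I\}.$$
Let $C(\beta)$ be the set of sites on $\partial\beta$ or to its left on the same tracks. Thus $C(\beta)=\partial\beta\sqcup C(\beta^-)$. In (7), a Drinfeld point $\beta$ contributes $+1$ at the site $\beta^-$ and $-1$ at the site $\beta$.

**Hammocks.** Let $H_\beta$ be the solution of (7) for the single point $\beta$. It is supported in $C(\beta^-)$ and equals 1 on $\partial\beta^-$. It is the classical function $\dim\operatorname{Hom}(X,-)$ on the Auslander–Reiten quiver of the derived category of a Dynkin quiver [G, H]. We use two standard consequences of that description.

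- The maximum of $H_\beta$ is the coefficient of $\alpha_i$ in the highest root. So $H_\beta\le1$ exactly when $i$ is minuscule.
- On any $\partial\gamma$, the values of $H_\beta$ are all zero or are the coordinates of a positive root. So their support is connected.

For minuscule $i,j$, running (7) gives the sets $T_{ij}=\{k:H_\beta(j,c-2-k)>0\}$ in the table. The last column therefore says that $\beta'=(j,c')$ either lies in the support of $H_\beta$, or lies to the left of that whole support in row $j$. Call such a pair *good*. For a good pair, $\beta'\in C(\beta^-)$.

Suppose $H_\beta$ vanishes at $\beta'$ but not on all of $\partial\beta'$. Let $j=j_0,\dots,j_l$ be the path to a nearest row in which $H_\beta$ is nonzero on $\partial\beta'$. By (7), $H_\beta$ is positive on $\partial\beta'^-$ in row $j_{l-1}$. Iterating, it is positive somewhere in row $j$ to the left of $\beta'$. Hence, **for a good pair, the support of $H_\beta$ on $\partial\beta'$ is empty or is a subtree containing $\beta'$.**

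**Sufficiency.** Let the points be $\beta_1,\dots,\beta_k$, and set $C(\beta_{k+1})=\emptyset$. We claim that $n=0$ on each $\partial\beta_a$, and that $n=H_{\beta_a}$ on $C(\beta_a^-)\setminus C(\beta_{a+1})$.

Certainly $n=0$ outside $C(\beta_1^-)$. If $n=0$ on $\partial\beta_a$, then (7) gives the second assertion for $a$. Write $H=H_{\beta_a}$, and compute $n$ on $\partial\beta_{a+1}$ outward from $\beta_{a+1}$.

At $\beta_{a+1}$, the expression inside the maximum in (7) is at most $H(\beta_{a+1})-1\le0$. At a further site $s$ with inward neighbour $s'$, it is at most $H(s)-H(s')$. This is at most 0 by the subtree property. The claim follows.

So (S1) holds, and no Drinfeld point is occupied. Going right from a pole, every site before the first zero is a Drinfeld point. Hence (S2) holds.

**Necessity.** Theorem 2 does not depend on $\theta$, so we may work with $U_q(L\mathfrak g)$. We use two results of [FM, §6], stated in our conventions.

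- All gates occurring in the fundamental module with point $(i,c)$ have position at most $c-1$.
- The lowest eigenvalue of a finite-dimensional irreducible is obtained by replacing the factor of each point $(i,c)$ by the inverse of the factor of $(i^*,c-\mathsf h)$. Here $\mathsf h$ is the Coxeter number and $\alpha_{i^*}=-w_0\alpha_i$.

Deleting the first point $(i_1,c_1)$ preserves tameness. To see this, let $\psi'$ be the remaining weight. Suppose $L(\psi')_m\ne0$ and $\psi'^m$ has a multiple pole at $g$. By the first result, multiplicativity and Lemma A, the gate $g$ and all of $\operatorname{supp}m$ have position at most $c_1-1$. The only zero of $\psi/\psi'$ is at $c_1+1$. So $L(\psi)_m\ne0$ by Lemma B(1), and $\psi^m$ has a multiple pole at $g$.

Now twist by the involution $x_{i,k}^\pm\mapsto x_{i,-k}^\mp$, $\Psi_i(u)\mapsto\Psi_i(-u)$. This preserves tameness. By the second result, it replaces each $(i,c)$ by $(i^*,\mathsf h-c)$. So deleting the last point also preserves tameness.

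It therefore suffices to treat one point and two points. For one point, (S1) forces the node to be minuscule.

Let $\beta,\beta'$ be a pair that is not good. If $\beta=\beta'$, then $n(\beta^-)=2$. Otherwise $H_\beta(\beta')=0$, while $H_\beta$ is nonzero somewhere in $C(\beta'^-)$. That set does not contain $\beta^-$, so $H_\beta$ is nonzero somewhere on $\partial\beta'$. Choose the path $j_0,\dots,j_l$ as above.

Outside $C(\beta'^-)$ we have $n=H_\beta$. Compute (7) along $\partial\beta'^-$, starting with the contribution $+1$ at $\beta'^-$. We get $n\ge1$ in rows $j_0,\dots,j_{l-2}$ and $n\ge2$ in row $j_{l-1}$. This violates (S1). ∎

In type $A$ with rational $\theta$, Theorem 3 recovers the criterion of [NT].

Finally, [KM, §5] considers the irreducible $U_{q,p}(\widehat{\mathfrak{gl}}_N)$-module attached to dominant weights $\lambda^{(s)}$ and evaluation points $a^{(s)}$. Its $j$-th Drinfeld theta function has the zeros $a^{(s)}q^{j-2\mu}$, where
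$$\mu\in\Lambda_j^{(s)}=\{\lambda_{j+1}^{(s)},\ \lambda_{j+1}^{(s)}+1,\ \dots,\ \lambda_j^{(s)}-1\}.$$

**Corollary 4.** *This module has a Gelfand–Tsetlin basis if and only if*
$$a^{(r)}/a^{(s)}\notin p^{\mathbb Z}\,q^{2(\mu-\mu'-k)}$$
*for all $r\ne s$, $i\ge j$, $\mu\in\Lambda_i^{(r)}$, $\mu'\in\Lambda_j^{(s)}$ and $0\le k\le i-j$.*

*Proof.* By the triangle inequality, the type $A$ condition for consecutive points is equivalent to the same condition for all pairs in a class. It says that no two Drinfeld zeros in rows $i\ge j$ have ratio in $p^{\mathbb Z}q^{i-j-2k}$ with $0\le k\le i-j$. Substitute the zeros above. For $r=s$ the condition holds automatically. ∎

So each ratio of evaluation points need avoid only finitely many points of the elliptic curve, whereas non-resonance excludes a whole $q^{2\mathbb Z}$-orbit. Since the spectrum is simple, the basis of [KM] agrees with ours up to scalars whenever their theorem applies.
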